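# The cut-set bound is loose: a proof by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Özgür proved an upper bound on the capacity of the symmetric Gaussian primitive relay channel that improves on the cut-set bound. Known proofs use Gaussian concentration, reverse hypercontractivity, spherical rearrangement, optimal transport, or a Gaussian-optimality theorem for a single-letter bound. We give a short proof that needs none of these. We rotate the relay's noise into the destination's noise in $k$ equal steps and apply the chain rule at each step. This proves the full theorem, with one of its error terms removed.

## 1. The theorem and its known proofs

Logarithms are natural, and rates are in nats unless stated otherwise.

A message $M$, uniform on a finite set of at least $e^{nR}$ elements, is encoded as $X=x(M)\in\mathbb R^n$ with $\|X\|^2\le nP$. The relay and the destination observe, respectively,

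$$
Z=X+W_1,\qquad Y=X+W_2,
$$

where $W_1,W_2\sim\mathcal N(0,N\,\mathrm{Id}_n)$ are independent of each other and of $M$. The relay sends an index $J=f(Z)$ that takes at most $e^{nR_0}$ values. The destination estimates $M$ from $(Y,J)$. The rate $R$ is *achievable* if there are such codes with error probability tending to $0$ as $n\to\infty$.

Put

$$
C_1=\tfrac12\ln\Big(1+\frac PN\Big),\qquad C_2=\tfrac12\ln\Big(1+\frac{2P}N\Big).
$$

The cut-set bound of Cover and El Gamal [3] is $R\le\min\{C_2,\ C_1+R_0\}$. We prove the following.

**Theorem.** *If $R$ is achievable, then there is an $a\in[0,R_0]$ such that*

$$
R\le C_2,\qquad R\le C_1+R_0-a,\qquad R\le C_1+\sqrt{2a}. \tag{1}
$$

This implies the main theorem of Wu and Özgür [1]. That theorem asserts, in nats, that for some scalar input $X_*$ with $\mathbb E X_*^2\le P$, with channel outputs $Y_*,Z_*$, and for some $a\in[0,R_0]$,

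$$
R\le I(X_*;Y_*,Z_*),\qquad R\le I(X_*;Y_*)+R_0-a,\qquad R\le I(X_*;Y_*)+a+\sqrt{2a}.
$$

In the bit units of [1], the last two terms read $a+\sqrt{2a\ln2}\,\log_2e$. Taking $X_*\sim\mathcal N(0,P)$ gives $I(X_*;Y_*)=C_1$ and $I(X_*;Y_*,Z_*)=C_2$. So (1) is their statement with the additive term $a$ removed from the third inequality.

### Previous proofs

- **Wu and Özgür [1, 2]** take many independent copies of the code, construct several typical sets, and blow them up using Gaussian concentration of measure.
- **Liu and Özgür [4]** gave the simplest earlier proof that I know. They obtained the form (1), the inequality (2) below, and refinements of both. Their proof rests on Borell's reverse hypercontractivity theorem for the Ornstein–Uhlenbeck semigroup. It combines this with a variational bound on conditional entropy and a comparison between two noise levels.
- **Wu, Barnes and Özgür [5]** proved a stronger bound, which solves Cover's problem for the Gaussian channel. They use a rearrangement inequality on the sphere.
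- **Bai, Wu and Özgür [6]** reproved that bound from an information-constrained version of Talagrand's transport inequality. The proof of this inequality uses a Brenier or Knothe–Rosenblatt map, Stein's lemma, and a Jacobian estimate.
- **El Gamal, Gohari and Nair [7]** recovered the same bound from a general single-letter converse with an auxiliary random variable. Evaluating their converse requires a proof that Gaussian distributions are optimal, followed by an optimization over covariances. Gündüz, Liu and Liu [8] recently followed this route for the diamond channel.

### What is new

The contribution is the proof. Its key lemma uses only three textbook facts [12]:

1. the chain rule;
2. conditioning does not increase entropy;
3. $h(\mathcal N(0,\sigma^2\mathrm{Id}_n))=\frac n2\ln(2\pi e\sigma^2)$.

No concentration, functional or transport inequality is cited or reproved. The passage from the lemma to the theorem is the usual cut-set calculation, which uses Fano's inequality and the Gaussian maximum-entropy bound. I do not claim a new best numerical bound: the sharper bound of [5, 6, 7] is not recovered here.

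The path $W_1\cos t+W_2\sin t$ used below is the classical Maurey–Pisier interpolation [9]. Cutting a quarter turn into equal angles is the device in Kindler and O'Donnell's proof of a special case of Borell's isoperimetric inequality [10]. The intermediate observations can be viewed as auxiliary receivers, in the spirit of Gohari and Nair [11]. To my knowledge, telescoping mutual information along this path is new for the relay problem.

## 2. The key lemma

**Lemma.** *Let $X\in\mathbb R^n$ take finitely many values. Let $W_1,W_2\sim\mathcal N(0,N\,\mathrm{Id}_n)$ be independent of each other and of $X$, and put $Z=X+W_1$ and $Y=X+W_2$. Let $J=f(Z)$ take finitely many values, and put $a=H(J|X)/n$. Then*

$$
I(X;Y,J)\le I(X;Y)+n\sqrt{2a}. \tag{2}
$$

The index $J$ is useless to a receiver that sees $Z$. We move that receiver from $Z$ to $Y$ in $k$ steps, and show that each step gains it at most $a+1/(2k^2)$ nats per symbol.

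*Proof.* Fix an integer $k\ge1$, let $\theta=\pi/(2k)$, and define

$$
U_j=X+W_1\cos j\theta+W_2\sin j\theta,\qquad j=0,\dots,k.
$$

Then $U_0=Z$ and $U_k=Y$.

Consider one step $(U,V)=(U_{j-1},U_j)$. The noises $U-X$ and $V-X$ are jointly Gaussian, independent of $X$, and independent across coordinates. In each coordinate they have variance $N$ and correlation $\cos\theta$. So $V-U$ is Gaussian with variance $2N(1-\cos\theta)$ per coordinate. Given $(U,X)$, the vector $V$ is Gaussian with variance $N(1-\cos^2\theta)$ per coordinate. Hence

$$
h(V-U)-h(V|U,X)=n\varepsilon_k,
$$

where

$$
\varepsilon_k=\frac12\ln\frac{2}{1+\cos\theta}
=\frac12\ln\Big(1+\tan^2\frac{\pi}{4k}\Big)\le\frac1{2k^2}. \tag{3}
$$

The inequality holds because $\ln(1+x)\le x$ and, by convexity of $\tan$ on $[0,\pi/4]$, $\tan\frac{\pi}{4k}\le\frac1k$.

The gain in this step is therefore

$$
\begin{aligned}
I(X;V,J)-I(X;U,J)
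&\le I(X;V\mid U,J)\\
&= h(V|U,J)-h(V|U,X)+I(V;J\mid U,X)\\
&\le n\varepsilon_k+I(V;J\mid U,X).
\end{aligned} \tag{4}
$$

The first line follows from $I(X;V,J)\le I(X;U,V,J)$ and the chain rule. The second uses $h(V|U,X,J)=h(V|U,X)-I(V;J|U,X)$. The third uses $h(V|U,J)=h(V-U|U,J)\le h(V-U)$. These differential entropies are all finite, since they lie between $h(V|U,X)-H(J)$ and $h(V-U)$.

The last term of (4) is at most $H(J|X)=na$. In the first step it is zero, because $U_0=Z$ determines $J$. Now sum (4) over $j=1,\dots,k$. The left side telescopes, and $I(X;Z,J)=I(X;Z)=I(X;Y)$, so

$$
I(X;Y,J)-I(X;Y)\le n\big[(k-1)a+k\varepsilon_k\big]\le n\Big[(k-1)a+\frac1{2k}\Big]. \tag{5}
$$

If $a>0$, take $k=\lceil1/\sqrt{2a}\,\rceil$. Then $k-1\le1/\sqrt{2a}\le k$, so each term in the last bracket is at most $\sqrt{a/2}$, and (2) follows. If $a=0$, let $k\to\infty$. ∎

## 3. Proof of the theorem

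Take a sequence of codes of rate $R$ with vanishing error probability, and put $a_n=H(J|X)/n\in[0,R_0]$. Fano's inequality and data processing give

$$
nR\le I(X;Y,J)+o(n). \tag{6}
$$

If $W\sim\mathcal N(0,\sigma^2\mathrm{Id}_n)$ is independent of $X$, the power constraint and the Gaussian maximum-entropy bound give

$$
I(X;X+W)=h(X+W)-h(W)\le\tfrac n2\ln(1+P/\sigma^2). \tag{7}
$$

In particular $I(X;Y)\le nC_1$. We bound $I(X;Y,J)$ in three ways.

First, $Y-Z=W_2-W_1$ is independent of $(X,Y+Z)$. So (7) with $\sigma^2=N/2$ gives

$$
I(X;Y,J)\le I(X;Y,Z)=I\big(X;\tfrac{Y+Z}2\big)\le nC_2.
$$

Second, $J$ and $Y$ are independent given $X$. So

$$
I(X;Y,J)=I(X;Y)+H(J|Y)-H(J|X)\le n(C_1+R_0-a_n).
$$

Third, the Lemma gives

$$
I(X;Y,J)\le n\big(C_1+\sqrt{2a_n}\big).
$$

Insert these bounds in (6), divide by $n$, and pass to a subsequence along which $a_n$ converges to some $a\in[0,R_0]$. This gives (1). ∎

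## 4. Two by-products

Neither of the following is needed for the theorem.

### An explicit bound

Using the first inequality of (5) in place of (2) in Section 3 gives $R\le C_1+(k-1)a+k\varepsilon_k$, with the same $a$. Add $k-1$ times the inequality $R\le C_1+R_0-a$ and divide by $k$. Since $\varepsilon_k=\ln\sec\frac{\pi}{4k}$, every achievable rate satisfies

$$
R\le C_1+\Big(1-\frac1k\Big)R_0+\ln\sec\frac{\pi}{4k}\qquad\text{for all integers }k\ge1. \tag{8}
$$

If $R_0>0$ and $k>1/(2R_0)$, then by (3) the right side is strictly less than $C_1+R_0$. Thus the cut-set bound is loose whenever $0<R_0\le C_2-C_1$.

For example, let $R_0$ be half a bit and let $P/N\to\infty$. The cut-set bound then exceeds $C_1$ by an amount tending to half a bit. With $k=2$, the bound (8) lies below it by an amount tending to

$$
\tfrac14+\log_2\cos\tfrac\pi8>0.135\text{ bits}.
$$

The gap obtained in [1] at these parameters is $0.0535$ bits.

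### Unequal noise variances

The journal version [2] allows noise variances $N_1$ at the relay and $N_2$ at the destination. Its first two inequalities are again the usual cut-set calculations. Its third is, in nats,

$$
R\le\tfrac12\ln(1+P/N)+a+\sqrt{2a},\qquad N=\min\{N_1,N_2\}.
$$

This also follows from our argument, without the additive $a$.

The proof of the Lemma used $J=f(Z)$ only to obtain $I(X;Z,J)=I(X;Z)$ and $I(U_1;J|Z,X)=0$. Both remain true if $J=f(Z,G)$ with $G$ independent of $(X,W_1,W_2)$. So the Lemma holds for randomized relays.

Now realize the channel as $Z=Z'+G_1$ and $Y=Y'+G_2$. Here $(Z',Y')$ is the output of the symmetric channel with noise variance $N$, and $G_1,G_2$ are further independent Gaussian noises of variances $N_1-N$ and $N_2-N$. Then $J=f(Z'+G_1)$ is a randomized function of $Z'$. Data processing, the Lemma and (7) give

$$
I(X;Y,J)\le I(X;Y',J)\le\tfrac n2\ln(1+P/N)+n\sqrt{2a_n},
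$$

and the claim follows from (6) as before.
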